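\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\pb{{\mathbb{P}}}
\def\esp{{\mathbb{E}}}
\def\rl{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\Un{{\bf 1}}
\def\cR{{\mathcal{R}}}
\def\tZ{\tilde{Z}}
\def\lbd{\lambda}

\begin{document}

\title[A Baxter--Spitzer formula for autoregressive chains]{A Baxter--Spitzer formula for autoregressive chains with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Baxter--Spitzer formula to autoregressive chains of order one, for every real drift and every innovation law. For a drift in $(-1,1)$, the $n$-th weight is the probability that the $n$-periodic solution of the recursion is non-negative. This makes explicit a factorization of Donnart and Simon, removes its hypotheses, and proves their conjecture on infinite divisibility for negative drifts. For drifts in $(0,1)$, we give a necessary and sufficient moment condition for the persistence probabilities to be geometric up to an exponentially small error, with no regularity assumption. For positive drifts and P\'olya frequency innovations, the persistence probabilities are shown to form a moment sequence.
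\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

Let $\{X_n\}_{n\ge1}$ be independent copies of a real random variable $X$, let $\theta\in\rl$, and let
$$Z_0=0,\qquad Z_n=\theta Z_{n-1}+X_n\quad (n\ge 1)$$
be the autoregressive chain with drift $\theta$ and innovation $X$. Put $\tau=\inf\{n\ge1,\ Z_n<0\}$. As in Donnart and Simon \cite{DS}, we write $T_\theta=\tau-1$ and
$$p_n=\pb[T_\theta\ge n],\qquad q_n=\pb[T_\theta=n],\qquad \varphi_\theta(z)=\sum_{n\ge0}p_nz^n .$$
With the convention $z^\infty=0$, one has $(1-z)\varphi_\theta(z)=1-\esp[z^\tau]$ for $|z|<1$. The \emph{weights} $a_n=a_n(\theta)$ are defined by
\begin{equation}\label{Weights}
\varphi_\theta(z)=\exp\Big[\sum_{n\ge1}\frac{a_n}{n}\,z^n\Big].
\end{equation}
For the random walk $\theta=1$, the formula of Baxter and Spitzer \cite{Bax,Spi} states that $a_n=\pb[Z_n\ge0]$ and, more precisely, that for all $s\ge 0$
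\begin{equation}\label{Classic}
1-\esp\big[z^\tau e^{sZ_\tau}\big]=\exp\Big[-\sum_{n\ge1}\frac{z^n}{n}\,\esp\big[e^{sZ_n};\,Z_n<0\big]\Big].
\end{equation}

For $\theta\ne1$ and innovations without atoms, Alsmeyer, Bostan, Raschel and Simon \cite{ABKS} found two factorizations relating the drifts $\theta$ and $1/\theta$. One holds for $\theta<0$, and the other for $\theta>0$ and $X$ symmetric. The main theorem of \cite{DS} removes the symmetry: if $\theta>0$ and $X$ has no atoms, then $1-1/\varphi_\theta$ is the first passage generating function of the chain with drift $1/\theta$ and innovation $-X$. It follows that $a_n\in[0,1]$. However, these weights were identified only for uniform or exponential-type laws, and their sign for $\theta\in[-1,0)$ was left as a conjecture.

Our first result gives the weights, and the analogue of \eqref{Classic}, in all cases. Fix $n\ge1$, index $X_1,\ldots,X_n$ by $\ZZ/n\ZZ$, and consider the two cyclic systems
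\begin{align}
y_k&=\theta y_{k-1}+X_k,\qquad k\in\ZZ/n\ZZ,\label{Free}\\
y_k&=\theta y_{k-1}^++X_k,\qquad k\in\ZZ/n\ZZ,\label{Refl}
\end{align}
where $y^\pm=\max(\pm y,0)$. If $\theta^n\neq1$, then \eqref{Free} has the unique solution $Y=Y^{(n)}$ given by
$$Y_k=\frac{1}{1-\theta^n}\sum_{j=0}^{n-1}\theta^jX_{k-j}.$$
Inequalities such as $Y\ge0$ or $Y>0$ are meant for all coordinates. Let $\cR_n$ be the set of solutions of \eqref{Refl} having at least one negative coordinate.

\begin{Theo}\label{ThA}
Let $\theta\in\rl$ and let $X$ have an arbitrary law. The set $\cR_n$ has at most two elements, and at most one if $\theta\ge-1$. For all $|z|<1$ and $s\ge0$,
\begin{equation}\label{Baxter}
1-\esp\big[z^\tau e^{sZ_\tau}\big]=\exp\Big[-\sum_{n\ge1}\frac{z^n}{n}\,\esp\Big[\sum_{y\in\cR_n}e^{-s(y_1^-+\cdots+y_n^-)}\Big]\Big].
\end{equation}
The weights in \eqref{Weights} are
$$a_n=\begin{cases}
\pb[Y^{(n)}\ge0]&\text{if $|\theta|<1$, or if $\theta\le-1$ and $n$ is odd,}\\
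\pb[Z_n\ge0]&\text{if $\theta=1$,}\\
1-\pb[Y^{(n)}>0]&\text{if $\theta>1$,}\\
\pb[\text{\eqref{Free} has a solution $y\ge0$}]&\text{if $\theta=-1$ and $n$ is even,}\\
\pb[E_n]-\pb[Y^{(n)}>0]&\text{if $\theta<-1$ and $n$ is even,}
\end{cases}$$
where $E_n$ is the event that $Y^{(n)}$ is non-negative and vanishes both at an even and at an odd index.
\end{Theo}

When $\theta=1$, summing \eqref{Refl} gives $\sum_k y_k^-=-Z_n$, and \eqref{Baxter} reduces to \eqref{Classic}. When $X$ has no atoms and $|\theta|\neq1$, the list collapses to
\begin{equation}\label{Compact}
a_n=\Un_{\{\theta>1\}}+{\rm sgn}(1-\theta^n)\,\pb[Y^{(n)}\ge0].
\end{equation}
The factorizations of \cite{ABKS,DS} then amount to reading \eqref{Free} backwards, see Remark \ref{Misc}.

The proof has two steps. Cutting a cycle into excursions is the usual combinatorics behind the logarithm of a renewal series, as in \cite{Spi} or in the theory of circular codes \cite{BPR}. We apply it to the reflected recursion, whose non-periodic version is studied in queueing theory \cite{BMR}. The second step is a count of fixed points. It is in the spirit of the identities between kneading determinants and zeta functions of Milnor and Thurston \cite{MT} and of Baladi and Ruelle \cite{BR}, although no result of that theory is needed.

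\medskip

If $\varphi_\theta(1)<\infty$, let $\hat T_\theta$ be the tail random variable of \cite{DS}, with law $\pb[\hat T_\theta=n]=p_n/\varphi_\theta(1)$. It is conjectured there, for $X$ without atoms, that $\hat T_\theta$ is infinitely divisible for all $\theta\in[-1,0)$. Already the sign of $a_4$ was open, see Remark 4\,(e) in \cite{DS}. Theorem \ref{ThA} settles the question.

\begin{Theo}\label{ThB}
Let $\theta\in[-1,0)$ and let $X$ have an arbitrary law. Then either $p_n=1$ for all $n$, or $\hat T_\theta$ is well defined and infinitely divisible. If $X$ has no atoms and $\pb[X>0]>0$, then ${\rm sgn}(a_n)={\rm sgn}(1-\theta^n)$ for all $\theta<0$ and $n\ge1$.
\end{Theo}

We next turn to asymptotics for $\theta\in(0,1)$. Write $\pb_x$ for the law of the chain started at $x\ge 0$, and set $\rho=\pb[X\ge0]$ and $\lbd=\lim p_n^{1/n}\ge\rho$. Hinrichs, Kolb and Wachtel \cite{HKW} proved that $\pb_x[T_\theta\ge n]\sim V(x)\lbd^n$ when $X^+$ has moments of all orders, under assumptions which include a density (or, in the bounded case, an absolutely continuous component). They also showed that some regularly varying tails produce non-exponential factors. For discrete laws, Vysotsky and Wachtel \cite{VW} obtained the same asymptotics for innovations $\pm1$ and $\theta\in(1/2,2/3]$, by a method which does not reach general $\theta>2/3$. Finally, a footnote of \cite{DS} expresses the belief that the singularity of $\varphi_\theta$ at $1/\lbd$ is always a pole. The following criterion involves no regularity of the law and no condition on its left tail.

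\begin{Theo}\label{ThC}
Let $\theta\in(0,1)$ and $\pb[X>0]\,\pb[X<0]>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\esp[(X^+)^s]<\infty$ for some $s>0$ such that $\theta^s<\lbd$.
\item[(ii)] $p_n=c\,\lbd^n(1+O(\gamma^n))$ for some $c>0$ and $\gamma<1$.
\item[(iii)] $\varphi_\theta$ extends meromorphically to a neighbourhood of $1/\lbd$.
\end{itemize}
In this case $a_n\sim\lbd^n$. Moreover, unless $p_n=\rho^n$ for all $n$, for every $x\ge0$ there exist $V(x)>0$ and $\gamma<1$ such that
$$\pb_x[T_\theta\ge n]=V(x)\,\lbd^n(1+O(\gamma^n)).$$
Condition {\rm (i)} holds for all $\theta\in(0,1)$ if $X^+$ has moments of all orders. It also holds for all $\theta\in(0,1)$ if $\esp[\log(1+|X|)]<\infty$ and $\{s>0,\ \esp[(X^+)^s]<\infty\}=(0,r)$ for some $r\in(0,\infty)$.
\end{Theo}

This covers innovations $\pm1$ for every $\theta\in(0,1)$, as well as Student laws and all stable laws charging both half-lines. In the last case of the theorem, (i) says that $\lbd>\theta^r$. For stable laws this inequality is due to Mendon\c{c}a and Smii \cite{MS}, who used it to refute a conjecture of \cite{HKW}. Paragraph \ref{Counter} gives a density for which $\lbd<1$ and (iii) fails, so that the belief mentioned above is not correct in general. We do not determine the asymptotics of $p_n$ when (i) fails.

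\medskip

Our last result concerns the shape of the sequences $\{q_n\}$ and $\{p_n\}$. A kernel on a product of two totally ordered sets is ${\rm TP}_r$ if its minors of order at most $r$ are non-negative. A density $f$ is ${\rm PF}_r$ if the kernel $f(y-x)$ is ${\rm TP}_r$. The class ${\rm PF}_2$ consists of the log-concave densities, and ${\rm PF}_\infty$ contains the Gaussian, logistic, Gumbel and Laplace densities \cite{Karlin}. Theorem B of \cite{DS} is the case $r=2$ of the next statement. It is also asked at the end of \cite{DS} whether $\{p_n\}$ is the moment sequence of a discrete random variable, which is proved there for the symmetric Laplace law.

\begin{Theo}\label{ThD}
Let $\theta>0$ and let $X$ have a ${\rm PF}_r$ density, with $2\le r\le\infty$. Then the Hankel matrix $(q_{i+j})_{i,j\ge0}$ is ${\rm TP}_r$. If $r=\infty$, there is a random variable $\xi\in[0,1]$ such that $p_n=\esp[\xi^n]$ for all $n\ge0$. If moreover $\theta\neq1$, then $\xi$ is discrete, and its values other than $0$ and $1$ are reciprocals of zeroes of the entire function $D$ defined in \eqref{Det}.
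\end{Theo}

The first assertion is an application of Karlin's method \cite{K64} for totally positive Markov chains, while the discreteness comes from Theorem \ref{ThA}. Some hypothesis on the density is needed: for every $\theta>0$, Paragraph \ref{Counter} gives a smooth positive density for which $\{p_n\}$ is not even log-convex.

\section{The case with arbitrary drift}

\subsection{Proof of Theorem \ref{ThA}}

Fix $s\ge0$ and put $w_\ell=\esp[e^{sZ_\tau};\tau=\ell]$.

\begin{Lemm}\label{Cut}
For every $n\ge1$,
$$\esp\Big[\sum_{y\in\cR_n}e^{-s(y_1^-+\cdots+y_n^-)}\Big]=\sum_{m=1}^n\frac nm\sum_{\ell_1+\cdots+\ell_m=n}w_{\ell_1}\cdots w_{\ell_m}.$$
\end{Lemm}

\begin{proof}
Let $S\subset\ZZ/n\ZZ$ be non-empty, with elements $k_1,\ldots,k_m$ in cyclic order. Let $\ell_i\in\{1,\ldots,n\}$ be the distance from $k_i$ to the next element. If $y$ solves \eqref{Refl} and $\{k,\ y_k<0\}=S$, then $y_{k_i+1},\ldots,y_{k_i+\ell_i}$ are the first $\ell_i$ values of the chain started at $0$ and driven by $X_{k_i+1},\ldots,X_{k_i+\ell_i}$. Hence there is at most one such $y$. It exists if and only if, for each $i$, this chain is negative for the first time at step $\ell_i$. The $m$ blocks of innovations are disjoint, so the contribution of $S$ to the left-hand side is $w_{\ell_1}\cdots w_{\ell_m}$.

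A set $S$ of size $m$ with one marked element is the same thing as a point of $\ZZ/n\ZZ$ together with a composition $(\ell_1,\ldots,\ell_m)$ of $n$. Since each $S$ can be marked in $m$ ways, the result follows.
\end{proof}

Multiply this identity by $z^n/n$ and sum over $n$. The right-hand side becomes $-\log(1-\sum_\ell w_\ell z^\ell)$, which proves \eqref{Baxter}. Taking $s=0$ and dividing by $1-z$, we get
\begin{equation}\label{Count}
a_n=1-\esp\big[\,|\cR_n|\,\big].
\end{equation}

It remains to compute $|\cR_n|$ for fixed values of $X_1,\ldots,X_n$. For $y\in\rl$, define $y_0=y$ and $y_k=\theta y_{k-1}^++X_k$ for $1\le k\le n$, and put $\Phi(y)=y_n$. The map $\Phi$ is continuous, and its fixed points correspond bijectively to the solutions of \eqref{Refl}. The elements of $\cR_n$ correspond to the fixed points lying outside
$$J=\{y,\ y_0\ge0,\ldots,y_{n-1}\ge0\}=\bigcap_{k=0}^{n-1}\{y,\ \theta^ky+Z_k\ge0\}.$$
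The set $J$ is a closed subinterval of $[0,\infty)$, possibly empty, on which $\Phi(y)=\theta^ny+Z_n$. Outside $J$ the map $\Phi$ is locally constant. Indeed, if $y_k<0$ for some $k<n$, this stays true for nearby starting points, for all of which $y_{k+1}=X_{k+1}$.

If $J=\emptyset$, then $\Phi$ is constant and $|\cR_n|=1$. Otherwise let $\alpha\le\beta\le\infty$ be the endpoints of $J$, and set $h(y)=(1-\theta^n)y-Z_n$, so that $h(y)=y-\Phi(y)$ on $J$. On $(-\infty,\alpha)$ the map $\Phi$ is equal to $\Phi(\alpha)$. It thus has one fixed point there if $\Phi(\alpha)<\alpha$, and none otherwise. Arguing in the same way on $(\beta,\infty)$, we obtain
\begin{equation}\label{Index}
|\cR_n|=\Un_{\{h(\alpha)>0\}}+\Un_{\{\beta<\infty,\ h(\beta)<0\}}.
\end{equation}
If $\theta^n\ne1$, then $h(y)=(1-\theta^n)(y-Y_0)$ and $Y_k=\theta^kY_0+Z_k$. In particular $Y_0\in J$ if and only if $Y\ge0$. For $\theta\neq0$, the point $Y_0$ is interior to $J$ if and only if $Y>0$. We now go through the five cases.

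\begin{itemize}
\item If $\theta^n<1$, then \eqref{Index} gives $|\cR_n|=\Un_{\{Y_0\notin J\}}=1-\Un_{\{Y\ge0\}}$. This is also true when $J=\emptyset$.
\item If $\theta=1$, then $J=[\alpha,\infty)$ and $h=-Z_n$, so that $|\cR_n|=\Un_{\{Z_n<0\}}$.
\item If $\theta>1$, then $J=[\alpha,\infty)$ and $|\cR_n|=\Un_{\{\alpha<Y_0\}}=\Un_{\{Y>0\}}$.
\item If $\theta=-1$ and $n$ is even, then $J$ is bounded and $h=-Z_n$. Hence $|\cR_n|=1$, except when $J\ne\emptyset$ and $Z_n=0$, in which case $|\cR_n|=0$. This exception occurs exactly when \eqref{Free} has a non-negative solution.
\item If $\theta<-1$ and $n$ is even, then $J$ is bounded, and $|\cR_n|=\Un_{\{\alpha<Y_0\}}+\Un_{\{Y_0<\beta\}}$ when $J\neq\emptyset$. Thus $|\cR_n|=2$ if and only if $Y>0$, and $|\cR_n|=0$ if and only if $J=\{Y_0\}$. The constraints defining $J$ are lower bounds for even $k$ and upper bounds for odd $k$, so $\{J=\{Y_0\}\}=E_n$. Therefore $1-|\cR_n|=\Un_{E_n}-\Un_{\{Y>0\}}$.
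\end{itemize}
Together with \eqref{Count}, this completes the proof. \qed

\begin{Rem}\label{Misc}
(a) If $X$ has no atoms, neither have $Z_n$ and the $Y_k$. This gives \eqref{Compact}, and also $a_n(-1)=0$ for even $n$.

(b) Let $\theta\notin\{0,\pm1\}$. The vector $Y'_k=|\theta|Y_{-k}$ solves $Y'_k=\theta^{-1}Y'_{k-1}-{\rm sgn}(\theta)X_{1-k}$. Suppose that $X$ has no atoms. For $\theta<0$, \eqref{Compact} then yields $a_n(1/\theta)=(-1)^{n-1}a_n(\theta)$, which is the identity $\varphi_\theta(z)\varphi_{1/\theta}(-z)=1$ of \cite{ABKS}. For $\theta>0$, it shows that the weights of the chain with drift $1/\theta$ and innovation $-X$ are $1-a_n(\theta)$, which is Theorem A of \cite{DS}.

(c) Suppose that $X$ has a density $f$ and that $|\theta|\ne1$. With $K(x,y)=f(y-\theta x)$ and $y_0=y_n$, set
\begin{equation}\label{Det}
t_n=\int_{\rl_+^n}\prod_{k=1}^nK(y_{k-1},y_k)\,dy,\qquad D(z)=\exp\Big[-\sum_{n\ge1}\frac{t_n}{n}\,z^n\Big].
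\end{equation}
The linear map $Y\mapsto(X_1,\ldots,X_n)$ has determinant $1-\theta^n$, so that $\pb[Y^{(n)}\ge0]=|1-\theta^n|\,t_n$. By \eqref{Compact}, for small $|z|$,
\begin{equation}\label{Ratio}
\varphi_\theta(z)=\frac{D(\theta z)}{D(z)}\quad\text{if }\theta<1,\qquad \varphi_\theta(z)=\frac{D(\theta z)}{(1-z)D(z)}\quad\text{if }\theta>1.
\end{equation}
This explains the product formulas found in Section 4 of \cite{DS} for Laplace innovations.
\end{Rem}

\subsection{Proof of Theorem \ref{ThB}}

Let $\theta\in[-1,0)$. We first check when $\hat T_\theta$ is defined. Observe that $Z_k\le X_k$ whenever $Z_{k-1}\ge0$. If $X_1\ge0$ and $X_2+\theta X_1\ge0$ a.s., an induction gives $Z_k\ge X_k+\theta X_{k-1}\ge0$ for all $k\ge 2$, so that $p_n=1$ for all $n$.

Otherwise, we claim that some event of positive probability, depending on finitely many consecutive innovations, makes the chain become negative from any non-negative state. This is clear if $\pb[X<0]>0$. If $X\ge0$, there exist $u,v$ with $u+\theta v<0$ and $\pb[X\le u]\,\pb[X\ge v]>0$. One innovation $\le u$ brings the chain below $u$. An innovation $\ge v$ followed by an innovation $\le u$ sends $y\ge0$ to at most $\theta^2y+\theta v+u\le y+(u+\theta v)$. Finitely many such pairs prove the claim. Hence $p_n$ decays exponentially and $\varphi_\theta(1)<\infty$.

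By Theorem \ref{ThA}, each $a_n$ is a probability. Letting $z\uparrow1$ in \eqref{Weights} gives $\sum a_n/n<\infty$, and
$$\esp\big[z^{\hat T_\theta}\big]=\exp\Big[\sum_{n\ge1}\frac{a_n}{n}\,(z^n-1)\Big]$$
is the generating function of a compound Poisson law.

Finally, let $\theta<0$ and let $X$ have no atoms, with $\pb[X>0]>0$. Pick $x>0$ in the support of $X$. If $\theta^n\ne1$ and $X_1,\ldots,X_n$ are close to $x$, then all the $Y_k$ are close to $x/(1-\theta)>0$. Thus $\pb[Y^{(n)}>0]>0$, and the signs follow from Theorem \ref{ThA} and Remark \ref{Misc}\,(a). \qed

\section{The case with positive drift}

\subsection{Two renewal equations}

Let $\theta>0$ and $S_n=\sum_{j\le n}\theta^{-j}X_j$, so that $Z_n=\theta^n(x+S_n)$ under $\pb_x$. The function $u_n(x)=\pb_x[\tau>n]$ is non-decreasing in $x$. By the Markov property $p_{n+m}\ge p_np_m$, and Fekete's lemma gives
\begin{equation}\label{Fekete}
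\rho^n\le p_n\le\lbd^n,\qquad n\ge0.
\end{equation}
For $k\ge1$ and $x\ge0$, set
$$b_k=\pb[0\le S_k<S_j\text{ for all }1\le j<k],\qquad g_k(x)=\pb[-x\le S_k<S_j\text{ for all }0\le j<k],$$
with $b_1=\rho$ and $g_0(x)=1$. We use the classical splitting of a path at its minimum. The sequence $\{S_{k+i}-S_k\}_{i\ge 0}$ is independent of $(S_1,\ldots,S_k)$ and distributed as $\{\theta^{-k}S_i\}_{i\ge 0}$. Decomposing according to the first index where $S$ attains its minimum over $\{1,\ldots,n\}$, respectively over $\{0,\ldots,n\}$, we get $p_n=\sum_{k=1}^nb_kp_{n-k}$ for $n\ge1$ and $u_n(x)=\sum_{k=0}^ng_k(x)p_{n-k}$. In other words, with $F(z)=\sum b_kz^k$ and $G_x(z)=\sum g_k(x)z^k$,
\begin{equation}\label{Renew}
\varphi_\theta(z)=\frac1{1-F(z)},\qquad \sum_{n\ge0}u_n(x)z^n=G_x(z)\,\varphi_\theta(z).
\end{equation}
Let $\tZ_0=0$ and $\tZ_n=\theta^{-1}\tZ_{n-1}-X_n$. Reversing the order of $X_1,\ldots,X_k$ changes $\tZ_i$ into $\theta^{k+1-i}(S_{k-i}-S_k)$, whence
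\begin{equation}\label{Dual}
b_k=\pb[\tZ_1>0,\ldots,\tZ_{k-1}>0,\ \tZ_k\le0].
\end{equation}
The first identity in \eqref{Renew} is therefore the form taken by Theorem A of \cite{DS} when atoms are allowed.

\subsection{Proof of Theorem \ref{ThC}}

Throughout this paragraph, $\theta\in(0,1)$ and $\pb[X>0]\,\pb[X<0]>0$. If $\lbd=\rho$, then $p_n=\rho^n$ by \eqref{Fekete}, and $a_n=\rho^n$. Moreover $b_2=\pb[X_2<0\le\theta X_1+X_2]$ vanishes, so that $X$ is bounded above. All three conditions hold in this case, and from now on we assume $\lbd>\rho$.

\begin{Lemm}\label{Upper}
For every $x\ge0$, one has $u_n(x)=O(\lbd^n)$.
\end{Lemm}

\begin{proof}
Let $M\in(0,\infty]$ be the essential supremum of $X$, and $x_*=M/(1-\theta)$. If $x<x_*$, then $\varepsilon=\pb[\tau>m,\,Z_m\ge x]$ is positive for some $m$, and $\varepsilon u_n(x)\le p_{n+m}\le\lbd^n$.

If $x\ge x_*$, choose $k_0$ with $\theta^{k_0}x\le M/2$. Since $Z_{k-1}\le x_*+\theta^{k-1}x$, a negative innovation at a time $k>k_0$ forces $Z_k\le x':=x_*-M/2$. Splitting at the first such time, we obtain for $n>k_0$
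$$u_n(x)\le\rho^{n-k_0}+\sum_{k=k_0+1}^n\rho^{k-k_0-1}u_{n-k}(x').$$
This is $O(\lbd^n)$ because $x'<x_*$ and $\rho<\lbd$.
\end{proof}

The next lemma replaces the smoothness assumptions of earlier work. Its proof is a switching argument of Littlewood--Offord type \cite{Erdos}, where the lacunarity of the powers of $\theta$ provides an exponential gain.

\begin{Lemm}\label{Ball}
For all $x\ge0$ and $\delta\in(0,1)$, one has
$$\limsup_{n\to\infty}\ \pb_x[\tau>n,\ Z_n\le\theta^{\delta n}]^{1/n}<\lbd.$$
\end{Lemm}

\begin{proof}
Since $\rho<\lbd$, we can choose $R\ge1$ such that the intervals $L=[-R,0)$ and $H=[1/R,R]$ satisfy
$$\rho':=\pb[X\notin L]<\lbd\qquad\text{and}\qquad\kappa:=\pb[X\in H]>0.$$
Choose then $t\in(0,1)$ and $\eta>0$ with $t^{-\eta}(\rho'+t)<\lbd$, and an integer $\ell\ge1$ with $2R\theta^\ell/(1-\theta^\ell)\le1/(2R)$. Put $m=\lfloor\delta n/2\rfloor$ and $I=\{n-m+1,\ldots,n\}$, and take $n$ so large that $\theta^m/(2R)>\theta^{\delta n}$. Let $\{X'_j\}$ be an independent copy of $\{X_j\}$, and set
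$$\Omega_n=\{\tau>n,\,Z_n\le\theta^{\delta n}\},\quad N=|\{j\in I,\ X_j\in L\}|,\quad N'=|\{j\in I,\ X_j\in L,\ X'_j\in H\}|.$$
We split $\Omega_n$ into three parts.

First, $N$ is independent of $\{\tau>n-m\}$ and $\esp[t^N]\le(\rho'+t)^m$. By Markov's inequality,
\begin{equation}\label{One}
\pb_x[\Omega_n,\ N<\eta m]\le u_{n-m}(x)\,\big(t^{-\eta}(\rho'+t)\big)^m.
\end{equation}
Second, given $\{X_j\}$, the variable $N'$ is binomial with parameters $N$ and $\kappa$. By Chernoff's bound,
\begin{equation}\label{Two}
\pb_x[\Omega_n,\ N\ge\eta m,\ N'<\kappa\eta m/2]\le u_n(x)\,e^{-\kappa\eta m/8}.
\end{equation}

Third, if $N'\ge\kappa\eta m/2$, some residue class modulo $\ell$ contains at least $d=\kappa\eta m/(2\ell)$ of the indices counted by $N'$. Fix a class. Let $\Gamma$ be the set of those $j\in I$ in this class for which one of $X_j,X'_j$ lies in $L$ and the other in $H$. Condition on $\Gamma$, on the unordered pairs $\{X_j,X'_j\}$ for $j\in\Gamma$, and on the $X_j$ for $j\notin\Gamma$. By exchangeability, $(X_j)_{j\in\Gamma}$ is then uniformly distributed over $2^{|\Gamma|}$ configurations. Take two distinct configurations, and let $j$ be the last index where they differ. Their values of $Z_n$ differ by at least
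$$\theta^{n-j}\Big(\frac1R-2R\sum_{i\ge1}\theta^{i\ell}\Big)\ge\frac{\theta^m}{2R}>\theta^{\delta n}.$$
Since $Z_n\in[0,\theta^{\delta n}]$ on $\Omega_n$, at most one configuration realizes $\Omega_n$. Suppose that this configuration has at least $d$ entries in $L$. Switching any subset of these entries to $H$ raises the whole path, so that at least $2^d$ configurations realize $\{\tau>n\}$. Thus the conditional probability of $\Omega_n\cap\{\text{at least $d$ entries in $L$}\}$ is at most $2^{-d}$ times that of $\{\tau>n\}$. Integrating and summing over the classes, we get
\begin{equation}\label{Three}
\pb_x[\Omega_n,\ N'\ge\kappa\eta m/2]\le\ell\,2^{-d}\,u_n(x).
\end{equation}
By Lemma \ref{Upper}, each of \eqref{One}, \eqref{Two} and \eqref{Three} is $O(\lbd^n\gamma^m)$ for some $\gamma<1$.
\end{proof}

\begin{Lemm}\label{Jump}
There exist $C>0$ and positive numbers $\pi_k$ with $\pi_k^{1/k}\to1$, such that $b_k\ge\pi_k\,\pb[X\ge C\theta^{-k}]$ for all $k\ge1$. If $\esp[\log(1+|X|)]<\infty$, then $\inf_k\pi_k>0$.
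\end{Lemm}

\begin{proof}
Choose $0<u<v$ with $\pb[-v\le X\le-u]>0$. Choose then $j_0\ge1$ with $\sum_{j>j_0}\theta^{j/2}<\theta u$ and $\pb[|X|\le\theta^{-j_0/2}]>0$. Let $A_j=\{-v\le X_j\le-u\}$ for $j\le j_0$ and $A_j=\{|X_j|\le\theta^{-j/2}\}$ for $j>j_0$. The numbers $\pi_k=\prod_{j<k}\pb[A_j]$ have the stated properties. On $\bigcap_{j<k}A_j$, the quantities $\theta^i\tZ_i=-\sum_{j\le i}\theta^jX_j$ with $1\le i<k$ lie in $(0,C]$, where $C=\theta u+v/(1-\theta)$. If in addition $X_k\ge C\theta^{-k}$, then $\tZ_k\le0$. We conclude by \eqref{Dual}.
\end{proof}

We can now prove the theorem. Note that $F<1$ on $[0,1/\lbd)$ by \eqref{Renew}, so that $F(1/\lbd)\le1$.

\medskip

(i) $\Rightarrow$ (ii). Choose $\delta\in(0,1)$ with $\theta^{s(1-\delta)}<\lbd$. For $k\ge2$, on the event defining $b_k$ one has $\tau>k$ and $Z_k=\theta^kS_k<\theta^kS_1=\theta^{k-1}X_1$. Consequently
$$b_k\le\pb[\tau>k,\ Z_k\le\theta^{\delta k}]+\pb[X>\theta^{1-(1-\delta)k}].$$
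By Lemma \ref{Ball} and Markov's inequality, the radius of convergence of $F$ is larger than $1/\lbd$. Then $F(1/\lbd)=1$, since otherwise $\varphi_\theta=\sum_mF^m$ would converge beyond $1/\lbd$. As $b_1>0$ and $b_k\ge0$, the point $1/\lbd$ is the only zero of $1-F$ in the disk $\{|z|\le1/\lbd\}$, and it is simple. The same holds in a slightly larger disk, and (ii) follows from Cauchy's estimates, with $c=\lbd/F'(1/\lbd)$.

The same argument applied to $\sum a_nz^n=zF'(z)/(1-F(z))$ gives $a_n\sim\lbd^n$. Moreover $g_k(x)\le\pb_x[\tau>k,\,Z_k\le\theta^kx]$, so by Lemma \ref{Ball} the radius of convergence of $G_x$ is also larger than $1/\lbd$. The second identity in \eqref{Renew} gives the asymptotics of $u_n(x)$, with $V(x)=c\,G_x(1/\lbd)\ge c$.

\medskip

(ii) $\Rightarrow$ (iii). The series $\varphi_\theta(z)-c/(1-\lbd z)$ has radius of convergence larger than $1/\lbd$.

\medskip

(iii) $\Rightarrow$ (i). The function $F=1-1/\varphi_\theta$ is meromorphic near $1/\lbd$ and bounded on $[0,1/\lbd)$, hence analytic at $1/\lbd$. By Pringsheim's theorem its radius of convergence exceeds $1/\lbd$. Thus $b_k=O(\theta^{s'k})$ for some $s'>0$ with $\theta^{s'}<\lbd$. Lemma \ref{Jump} shows that $\esp[(X^+)^s]<\infty$ for all $s<s'$, and (i) follows.

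\medskip

It remains to check the two sufficient conditions. The first one is clear since $\lbd>0$. For the second one, suppose that $\lbd\le\theta^r$. Then $\sum_k\theta^{-rk}b_k\le F(1/\lbd)\le1$, and Lemma \ref{Jump} gives $\sum_k\theta^{-rk}\,\pb[X\ge C\theta^{-k}]<\infty$. This means that $\esp[(X^+)^r]<\infty$, a contradiction. Hence $\lbd>\theta^r$, and (i) holds for $s$ slightly smaller than $r$. \qed

\begin{Rem}
It is asked in Remark 3\,(c) of \cite{DS} whether $\{a_n\}$ is log-convex when $X$ has a log-concave density charging both half-lines. For $\theta\in(0,1)$ this is never the case. Indeed $b_2>0$, so that $a_1/\lbd=\rho/\lbd<1$, whereas $a_n/\lbd^n\to1$ by Theorem \ref{ThC}. But a bounded log-convex sequence is non-increasing.
\end{Rem}

\subsection{Proof of Theorem \ref{ThD}}

We use two classical facts \cite{Karlin,Pinkus}. If $A$ and $B$ are ${\rm TP}_r$ kernels and $\nu$ is a $\sigma$-finite measure, then $\int A(x,y)B(y,z)\,\nu(dy)$ is ${\rm TP}_r$ whenever it is finite. Also, the determinant of a ${\rm TP}_\infty$ matrix is at most the product of its diagonal entries (Hadamard's inequality). The density $f$ is log-concave, hence bounded, and $K(x,y)=f(y-\theta x)$ is ${\rm TP}_r$ on $\rl^2$ because $\theta>0$.

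Let $\nu$ be the sum of the Dirac mass at $0$ and Lebesgue measure on $(0,\infty)$. For $y\ge0$, define
$$A(0,y)=\Un_{\{y=0\}},\qquad A(i+1,y)=\Un_{\{y>0\}}\int A(i,x)K(x,y)\,\nu(dx),$$
so that $\pb[\tau>i,\,Z_i\in dy]=A(i,y)\,\nu(dy)$. Suppose that the rows $0,\ldots,n$ of $A$ form a ${\rm TP}_r$ kernel, which is clear for $n=0$. By composition, so do the rows $1,\ldots,n+1$. A minor involving the row $0$ either vanishes or, by expansion along this row, equals a smaller minor (or $1$). By induction, $A$ is ${\rm TP}_r$.

For $x\ge0$, let $B(x,j)=\pb_x[T_\theta=j]$. Then $B(x,j)=\int_\rl K(x,y)\bar B(y,j)\,dy$, where
$$\bar B(y,0)=\Un_{\{y<0\}},\qquad \bar B(y,j+1)=\Un_{\{y\ge0\}}B(y,j).$$
Suppose that the columns $0,\ldots,n$ of $B$ form a ${\rm TP}_r$ kernel, which is clear for $n=0$. All the rows of $\bar B$ with $y<0$ are equal to $(1,0,0,\ldots)$, and the other rows begin with $0$. Hence a minor of the columns $0,\ldots,n+1$ of $\bar B$ is equal to $0$, to $1$, or to a minor of the columns $0,\ldots,n$ of $B$. By composition, the columns $0,\ldots,n+1$ of $B$ form a ${\rm TP}_r$ kernel. By induction, $B$ is ${\rm TP}_r$. The Markov property gives
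$$q_{i+j}=\int A(i,x)B(x,j)\,\nu(dx),$$
which proves the first assertion.

Now let $r=\infty$. The symmetric matrices $(q_{i+j})$ and $(q_{i+j+1})$ have non-negative principal minors, so they are positive semi-definite. By Stieltjes' theorem, $q_n=\int x^n\sigma(dx)$ for some finite measure $\sigma$ on $[0,\infty)$. Since $q_n\to0$, this measure is carried by $[0,1)$. Therefore
$$p_n=\pb[T_\theta=\infty]+\int_{[0,1)}x^n\,\frac{\sigma(dx)}{1-x},$$
and since $p_0=1$ this is the $n$-th moment of a random variable $\xi\in[0,1]$.

Suppose finally that $\theta\ne1$. The numbers $t_n$ in \eqref{Det} are finite. Expanding determinants over permutations and decomposing these into cycles gives Fredholm's series
$$D(z)=1+\sum_{n\ge1}\frac{(-z)^n}{n!}\int_{\rl_+^n}\det\big[K(x_i,x_j)\big]_{i,j\le n}\,dx.$$
The integrand is symmetric in the $x_i$, and by Hadamard's inequality it lies between $0$ and $\prod_iK(x_i,x_i)$. The $n$-th integral is thus at most $t_1^n$, and $D$ is entire. By \eqref{Ratio}, the function $\varphi_\theta(z)=\esp[(1-z\xi)^{-1}]$ extends meromorphically to the whole plane, and its poles other than $1$ are zeroes of $D$. By the Stieltjes inversion formula, the law of $\xi$ on $(0,1]$ is carried by the reciprocals of these poles. \qed

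\section{Some explicit computations}

\subsection{The case with Gaussian innovations}

Let $X$ be centered Gaussian and $|\theta|<1$. The vector $Y^{(n)}$ is centered Gaussian, and the correlation of $Y_k$ and $Y_{k+j}$ is $(\theta^j+\theta^{n-j})/(1+\theta^n)$ for $0\le j\le n$. By Theorem \ref{ThA}, the weight $a_n$ is the orthant probability of this circulant matrix. In particular
$$a_1=\frac12,\qquad a_2=\frac14+\frac{\arctan\theta}{\pi},\qquad a_3=\frac18+\frac3{4\pi}\arcsin\Big(\frac{\theta}{1-\theta+\theta^2}\Big).$$

\subsection{Three counterexamples}\label{Counter}

(a) \emph{The singularity at $1/\lbd$ need not be a pole.} Such a phenomenon for heavy tails goes back to \cite{HKW}, and here is a short example. Let $\theta\in(0,1)$, and suppose that $X\ge-1$, that $\eta:=\theta-1-\esp[X]>0$, and that $\esp[(X^+)^s]=\infty$ for all $s>1$. One may take a uniform law on $[-1,-1+\theta/2]$, mixed with a small multiple of the density proportional to $(x\log x)^{-2}$ on $[2,\infty)$. Put $v_n=\esp[1+Z_n;\tau>n]$. Since $1+Z_{n+1}\ge0$ on $\{\tau>n\}$, we have
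$$0\le v_{n+1}\le\esp[1+\theta Z_n+X_{n+1};\,\tau>n]=\theta v_n-\eta p_n.$$
Summing gives $\varphi_\theta(1/\theta)\le\theta/\eta$, so that $\lbd\le\theta$. If $\lbd<\theta$, then $b_k\le\lbd^k$ and Lemma \ref{Jump} would give $X^+$ a finite moment of order larger than $1$. Hence $\lbd=\theta$, the series $\varphi_\theta$ converges at $1/\lbd$, and $p_n=o(\lbd^n)$.

\medskip

(b) \emph{Theorem \ref{ThC} does not extend to negative drifts.} Let $\theta\in(-1,0)$, choose $\varepsilon>0$ with $|\theta|(1+\varepsilon)<1$, and let $X$ put mass $1/2$ uniformly on each of the intervals $[1,1+\varepsilon]$ and $[M,M(1+\varepsilon)]$. Recall that $Z_k\le X_k$ up to time $\tau$. For $M$ large enough, it follows that the chain first becomes negative exactly when a large innovation is first followed by a small one. Hence $p_n=(n+1)2^{-n}$, although $X$ is bounded. In agreement with Theorem \ref{ThA}, one has $a_n=2^{1-n}$.

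\medskip

(c) \emph{The sequence $\{p_n\}$ need not be log-convex.} Let $\theta>0$ and $\theta^2/(1+\theta)<u<\theta$, and let $X$ be uniform on $\{1,-u\}$. Among the four paths of length three with $X_1=1$, only the one with $X_2=X_3=-u$ becomes negative, and it does so at time $3$. Thus $p_1=p_2=1/2$ and $p_3=3/8$, so that $p_1p_3<p_2^2$. None of these paths meets $0$, so the inequality persists when a small Gaussian noise is added to $X$. This answers Remark 3\,(a) of \cite{DS} in the negative, and shows that the moment representation of Theorem \ref{ThD} can fail for smooth positive densities.

\begin{thebibliography}{99}

\bibitem{ABKS} G.~Alsmeyer, A.~Bostan, K.~Raschel and T.~Simon. Persistence for a class of order-one autoregressive processes and Mallows--Riordan polynomials. \emph{Adv. Appl. Math.} {\bf 150}, 102555, 2023.

\bibitem{BR} V.~Baladi and D.~Ruelle. Sharp determinants. \emph{Invent. Math.} {\bf 123}, 553--574, 1996.

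\bibitem{Bax} G.~Baxter. An operator identity. \emph{Pacific J. Math.} {\bf 8}, 649--663, 1958.

\bibitem{BPR} J.~Berstel, D.~Perrin and C.~Reutenauer. \emph{Codes and Automata.} Cambridge University Press, 2010.

\bibitem{BMR} O.~Boxma, M.~Mandjes and J.~Reed. On a class of reflected AR(1) processes. \emph{J. Appl. Probab.} {\bf 53}, 818--832, 2016.

\bibitem{DS} T.~Donnart and T.~Simon. Persistence probabilities of autoregressive chains with continuous innovations. arXiv preprint, April 2026.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} {\bf 51}, 898--902, 1945.

\bibitem{HKW} G.~Hinrichs, M.~Kolb and V.~Wachtel. Persistence of one-dimensional AR(1)-sequences. \emph{J. Theoret. Probab.} {\bf 33}, 65--102, 2020.

\bibitem{K64} S.~Karlin. Total positivity, absorption probabilities and applications. \emph{Trans. Amer. Math. Soc.} {\bf 111}, 33--107, 1964.

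\bibitem{Karlin} S.~Karlin. \emph{Total Positivity, Vol. I.} Stanford University Press, 1968.

\bibitem{MS} J.~R.~G.~Mendon\c{c}a and B.~Smii. Near-unit-root persistence of symmetric and asymmetric stable autoregressive sequences. arXiv:2608.17927.

\bibitem{MT} J.~Milnor and W.~Thurston. On iterated maps of the interval. \emph{Lecture Notes in Math.} {\bf 1342}, 465--563, Springer, 1988.

\bibitem{Pinkus} A.~Pinkus. \emph{Totally Positive Matrices.} Cambridge University Press, 2009.

\bibitem{Spi} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} {\bf 82}, 323--339, 1956.

\bibitem{VW} V.~Vysotsky and V.~Wachtel. Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. arXiv:2305.10038.

\end{thebibliography}

\end{document}
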